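\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\one}{\mathbf{I}}
\newcommand{\two}{\mathbf{II}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\uone}{\mathbf{u}_{\one}}
\newcommand{\utwo}{\mathbf{u}_{\two}}
\newcommand{\barut}{\bar{\mathbf{u}}_{\two}}
\newcommand{\None}{N_{\one}}
\newcommand{\Ntwo}{N_{\two}}
\newcommand{\Rtwo}{\mathbf{R}_{\two}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\Lap}{\Delta_{\mathbf{C}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Error Bound for the Hybrid Algorithm for
Fokker-Planck Equations in Large Dimensions}
\author{Claude}
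\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hybrid algorithm of Chen and Majda recovers the probability density
function (PDF) of a conditional Gaussian system by using a kernel in a few
observed variables and exact conditional distributions in all the others. Chen,
Majda and Tong bounded the variance and the bias that make up its mean
integrated squared error. This article gives a short proof of their theorem.
The bandwidth is treated as the running time of a Brownian motion added to the
observed variables. The variance is then bounded by the peak height of one
mixture component, and the bias by one application of Dynkin's formula. No
Taylor expansion, Fourier transform or computation of Gaussian moments is
needed. The resulting statement is also stronger. The assumption on third
derivatives, the remainder term and the free parameter of the original bound
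all disappear, and the constant in the bias bound is optimal.
\end{abstract}

\noindent\textbf{Key words.} Fokker-Planck equation, conditional Gaussian
systems, hybrid density estimator, mean integrated squared error, Dynkin's
formula

\smallskip
\noindent\textbf{AMS subject classifications.} 35Q84, 62G07, 65C05

\section{Introduction}
The statistics of a noisy dynamical system, including the likelihood of its
extreme events, are carried by a probability density function (PDF) that solves
a Fokker-Planck equation. Turbulence models have too many variables for this
equation to be solved on a grid. Smoothing Monte Carlo samples with a kernel
does not remove the difficulty, because the rate of convergence deteriorates
with every added dimension \cite{WJ}.

Chen and Majda \cite{CM,CMpnas} found a way around this for systems whose state
splits as $\bfu=(\uone,\utwo)$, with $\utwo$ Gaussian once the history of
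$\uone$ is known. Their hybrid algorithm samples $L$ trajectories of the
low-dimensional part $\uone$. Each trajectory contributes the product of a
Gaussian kernel in $\uone$ and the exact conditional PDF of $\utwo$. The main
theorem of Chen, Majda and Tong \cite[Theorem 3.1]{CMT} bounds the mean
integrated squared error (MISE) of this algorithm for every sample size and
bandwidth. It shows that the exponent in the convergence rate depends only on
the dimension of $\uone$.

The proof in \cite{CMT} is the only one we know of for the hybrid method. It
rests on two lemmas. The first concerns the $L^2$ norm of a Gaussian density.
The second, which holds most of the work, expands the true PDF with a third
order remainder. It evaluates the linear and quadratic terms, separates the
remainder by Young's inequality, and controls it through a sixth moment of the
kernel.

For ordinary kernel estimators there are two other standard routes to a
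non-asymptotic bias bound. One combines the integral form of Taylor's formula
with Minkowski's inequality \cite[Section 1.2]{Tsy}, \cite[Section 3]{KL}. In
one dimension it gives the same constant as we obtain below, but in several
dimensions its remainder involves the whole Hessian, whereas the leading term in
\cite{CMT} involves only a weighted Laplacian. The other passes to
characteristic functions through Plancherel's theorem \cite{HU},
\cite[Section 1.3]{Tsy}, and it could also be adapted to the hybrid method.

The proof in this article neither expands nor transforms the PDF. It starts from
the observation that each term of the hybrid estimator is the conditional PDF of
the true state after a Brownian motion has been added to $\uone$. Both bounds
are read off from this description, with no auxiliary lemma. The ingredients are
classical. The role of a Gaussian bandwidth as a diffusion time appears in
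\cite{ChM} and is developed by Botev, Grotowski and Kroese \cite{BGK}, who
express the asymptotic bias through the generator. Our bias estimate is a weak
form of the inequality $\|T_hf-f\|\le h\|Af\|$ for a contraction semigroup $T_h$
with generator $A$ \cite[Chapter 1]{Pazy}. Averaging conditional PDFs is the
principle of conditional Monte Carlo density estimation \cite{LPB}. What is
added here is their combination into a proof of the full theorem of \cite{CMT},
with weaker assumptions and smaller bounds.

Section \ref{Sec:Review} recalls the models and the algorithm. The results are
stated in Section \ref{Sec:Results} and proved in Section \ref{Sec:Proofs}.
Section \ref{Sec:Example} tests the constants on a solvable model, and Section
\ref{Sec:Conclusion} concludes.

\section{Review of the hybrid algorithm for conditional Gaussian systems}
\label{Sec:Review}

\subsection{Conditional Gaussian models}
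Let $\uone\in\reals^{\None}$ and $\utwo\in\reals^{\Ntwo}$ solve
\begin{equation}\label{eqn:system}
\begin{aligned}
d\uone&=[\mathbf{A}_0(t,\uone)+\mathbf{A}_1(t,\uone)\utwo]\,dt
 +\boldsymbol{\Sigma}_{\one}(t,\uone)\,d\mathbf{W}_{\one},\\
d\utwo&=[\mathbf{a}_0(t,\uone)+\mathbf{a}_1(t,\uone)\utwo]\,dt
 +\boldsymbol{\Sigma}_{\two}(t,\uone)\,d\mathbf{W}_{\two},
\end{aligned}
\end{equation}
with independent Wiener processes $\mathbf{W}_{\one}$ and $\mathbf{W}_{\two}$.
As in \cite{CMT}, the standing hypothesis is that the system is conditionally
Gaussian:
\begin{equation}\label{eqn:CG}
p\big(\utwo(t)\,|\,\uone(s\le t)\big)\sim
\mathcal{N}\big(\barut(t),\Rtwo(t)\big).
\end{equation}
The mean and covariance are functions of the trajectory $\uone(s\le t)$. In
practice they are computed from closed filtering equations \cite{LS}, which will
not be needed here.

Fix a time $t$. For the MISE to be meaningful, the state
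$\bfu(t)=(\uone(t),\utwo(t))$ is taken to have a PDF $p_t$, and $\Rtwo(t)$ to be
almost surely invertible. Both conventions are implicit in \cite{CMT}. Without a
time argument, $\bfu=(\uone,\utwo)$ denotes a point of $\reals^{\None+\Ntwo}$.

\subsection{The hybrid estimator}
Fix a bandwidth $H>0$ and a matrix
$\bfC=\operatorname{diag}(c_1^2,\dots,c_{\None}^2)$ with all $c_i>0$. Let $K_H$
be the PDF of $\mathcal{N}(0,H\bfC)$.\footnote{This is the kernel described in
the text of \cite{CMT} and used in its proofs. The displayed formula there has
$c_i^2$ in place of $c_i^{-2}$ and omits the factor $\prod_i c_i^{-1}$. All our
references to \cite{CMT} are to the arXiv version.} From $L$ independent
trajectories $\uone^1(s\le t),\dots,\uone^L(s\le t)$ of the observed variables,
the algorithm of \cite{CM} forms
\begin{equation}\label{eqn:hybrid}
\hat p_t(\bfu)=\frac1L\sum_{j=1}^L
K_H\big(\uone-\uone^j(t)\big)\,p\big(\utwo\,|\,\uone^j(s\le t)\big).
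\end{equation}

\section{Main theoretical results}\label{Sec:Results}
Write $J(f)=\|f\|^2=\int f^2\,d\bfu$ and $\bar p_t=\E\hat p_t$. At each point the
mean squared error is the variance plus the squared bias. Integrating gives
\begin{equation}\label{eqn:MISE}
\text{MISE}:=\E J(\hat p_t-p_t)
=\underbrace{\E J(\hat p_t-\bar p_t)}_{\text{Variance}}
+\underbrace{J(\bar p_t-p_t)}_{\text{Bias}}.
\end{equation}
The bias will be measured by the weighted Laplacian in the observed variables,
\[
\Lap=\sum_{i=1}^{\None}c_i^2\,\frac{\partial^2}{\partial\bfu_{\one,i}^2}.
\]
It suffices that $\Lap p_t$ exist weakly, as a square integrable function with
\begin{equation}\label{eqn:weak}
\int p_t\,\Lap\psi\,d\bfu=\int(\Lap p_t)\,\psi\,d\bfu
\qquad\text{for all }\psi\in C_c^\infty(\reals^{\None+\Ntwo}).
\end{equation}
We set $J(\Lap p_t)=\infty$ if there is no such function. If $p_t$ is $C^2$ in
$\uone$ and the classical $\Lap p_t$ is square integrable, then \eqref{eqn:weak}
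follows by integrating by parts in $\uone$ with $\utwo$ fixed. There are no
boundary terms, since $\psi$ has compact support.

\subsection{MISE of the hybrid method}
\begin{thm}\label{thm:main}
For every $L\ge1$ and $H>0$, the estimator \eqref{eqn:hybrid} satisfies
\begin{align}
\textup{Variance}&\le\frac1L\,\E\left(\prod_{i=1}^{\None}(2\pi Hc_i^2)\,
 \det\big(2\pi\Rtwo(t)\big)\right)^{-\frac12},\label{eqn:var}\\
\textup{Bias}&\le\frac{H^2}{4}\,J(\Lap p_t).\label{eqn:bias}
\end{align}
\end{thm}

Suppose both right hand sides are finite. The choice $H=L^{-2/(4+\None)}$ then
gives, for every $L\geq1$,
\[
\text{MISE}\le
\left[\E\Big(\det(2\pi\bfC)\det\big(2\pi\Rtwo(t)\big)\Big)^{-\frac12}
+\frac14J(\Lap p_t)\right]L^{-\frac4{4+\None}}.
\]
The unobserved variables enter the constant but not the exponent.

\subsection{Comparison with the original bound}
In \cite[Theorem 3.1]{CMT}, $p_t$ is three times differentiable in $\uone$, and
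its third directional derivatives in these variables are bounded by a function
$M(\uone,\utwo)$. The conclusion is that, for every $\delta>0$,
\begin{equation}\label{eqn:original}
\begin{aligned}
\text{Variance}&\le\frac1L\,\E\left(\prod_{i=1}^{\None}(\pi Hc_i^2)\,
 \det\big(\pi\Rtwo(t)\big)\right)^{-\frac12},\\
\text{Bias}&\le\frac{1+\delta}{4}H^2J(\Lap p_t)
 +\frac{1+\delta^{-1}}{2}M^2H^3\left(\sum_{i=1}^{\None}c_i^2\right)^3J(M).
\end{aligned}
\end{equation}
Theorem \ref{thm:main} contains this statement. The bound \eqref{eqn:var} is the
first bound in \eqref{eqn:original} multiplied by $2^{-(\None+\Ntwo)/2}$. For
the second, there is nothing to prove unless the classical $\Lap p_t$ is square
integrable. In that case \eqref{eqn:weak} holds, because $p_t$ is $C^2$ in
$\uone$, and \eqref{eqn:bias} is already below the term of order $H^2$. The term
of order $H^3$ is nonnegative and is not needed, so it does not matter how its
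extra factor $M^2$ is interpreted.

\subsection{Fixed subspaces and the marginal distribution of $\utwo(t)$}
The companion results \cite[Corollary 3.3 and Proposition 3.2]{CMT} improve in
the same way.

\begin{cor}\label{cor:marginal}
1) Let $\bfP$ be a matrix with $\Ntwo$ columns and full row rank. Theorem
\ref{thm:main} holds for the hybrid estimator of the PDF $p_t^P$ of
$(\uone(t),\bfP\utwo(t))$, with $p_t^P$ and $\bfP\Rtwo(t)\bfP^*$ in place of
$p_t$ and $\Rtwo(t)$.

\noindent 2) The estimator $\frac1L\sum_{j=1}^Lp(\utwo\,|\,\uone^j(s\le t))$ of
the PDF of $\utwo(t)$ is unbiased, and its MISE is at most
$\frac1L\E\big(\det(2\pi\Rtwo(t))\big)^{-1/2}$.
\end{cor}

\section{Proofs}\label{Sec:Proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\mathbf{B}_h)_{h\ge0}$ be a standard Brownian motion in $\reals^{\None}$,
independent of the system, and put
$\bfZ_h=(\bfC^{1/2}\mathbf{B}_h,0)\in\reals^{\None+\Ntwo}$. Given the trajectory
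$\uone(s\le t)$, the two blocks of $\bfu(t)+\bfZ_H$ are independent, with laws
$\mathcal{N}(\uone(t),H\bfC)$ and $\mathcal{N}(\barut(t),\Rtwo(t))$. The
conditional PDF of $\bfu(t)+\bfZ_H$ is therefore
\[
q(\bfu)=K_H\big(\uone-\uone(t)\big)\,p\big(\utwo\,|\,\uone(s\le t)\big).
\]
The estimator $\hat p_t$ is the average of $L$ independent copies of $q$. Hence
$\bar p_t=\E q$ is the PDF of $\bfu(t)+\bfZ_H$.

\medskip\noindent\emph{Variance.} By independence, and because $\int q\,d\bfu=1$,
\begin{equation}\label{eqn:peak}
\text{Variance}=\frac1L\int\operatorname{var}q(\bfu)\,d\bfu
\le\frac1L\,\E\int q^2\,d\bfu\le\frac1L\,\E\max_{\bfu}q(\bfu).
\end{equation}
The maximum of a Gaussian PDF is its normalizing factor, which here equals
$\big(\det(2\pi H\bfC)\det(2\pi\Rtwo(t))\big)^{-1/2}$. This is \eqref{eqn:var}.

\medskip\noindent\emph{Bias.} We may assume $J(\Lap p_t)<\infty$. Let
$\varphi\in C_c^\infty(\reals^{\None+\Ntwo})$. The process $\bfZ_h$ has
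generator $\frac12\Lap$ and is independent of $\bfu(t)$, so Dynkin's formula
gives
\begin{align*}
\int(\bar p_t-p_t)\,\varphi\,d\bfu
&=\E\varphi\big(\bfu(t)+\bfZ_H\big)-\E\varphi\big(\bfu(t)\big)\\
&=\frac12\int_0^H\E\left[\int p_t(\bfu)\,\Lap\varphi(\bfu+\bfZ_h)\,d\bfu\right]dh.
\end{align*}
For each value $\bfz$ of $\bfZ_h$, the integral in brackets equals
$\int\Lap p_t(\bfu)\,\varphi(\bfu+\bfz)\,d\bfu$ by \eqref{eqn:weak}. By the
Cauchy-Schwarz inequality, its absolute value is at most
$\|\Lap p_t\|\,\|\varphi\|$. Thus
\[
\left|\int(\bar p_t-p_t)\,\varphi\,d\bfu\right|
\le\frac H2\,\|\Lap p_t\|\,\|\varphi\|.
\]
The $L^2$ norm of an integrable function, finite or not, is the supremum of its
integrals against test functions with $\|\varphi\|\le1$. Therefore
$\|\bar p_t-p_t\|\le\frac H2\|\Lap p_t\|$, which is \eqref{eqn:bias}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:marginal}]
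The proof above used the dynamics only through \eqref{eqn:CG}. Given
$\uone(s\le t)$, the vector $\bfP\utwo(t)$ is Gaussian with invertible
covariance $\bfP\Rtwo(t)\bfP^*$, which gives 1). For 2), take
$q(\utwo)=p(\utwo\,|\,\uone(s\le t))$. Then $\E q$ is the PDF of $\utwo(t)$
itself, and \eqref{eqn:peak} bounds the whole MISE.
\end{proof}

\begin{rem}\label{rem:sharp}
One more line gives the best constant in \eqref{eqn:var}. The square of the PDF
of $\mathcal{N}(\mathbf{m},\mathbf{S})$ is $\det(4\pi\mathbf{S})^{-1/2}$ times
the PDF of $\mathcal{N}(\mathbf{m},\mathbf{S}/2)$, so its integral is
$\det(4\pi\mathbf{S})^{-1/2}$. Using this in the last step of \eqref{eqn:peak}
replaces each $2\pi$ in \eqref{eqn:var} by $4\pi$. (Lemma A.1 of \cite{CMT}
gives this integral as $\det(\pi\mathbf{S})^{-1/2}$. That value is too large,
which does no harm to the upper bound drawn from it.)
\end{rem}

\section{An exactly solvable example}\label{Sec:Example}
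To test the constants, take $d\bfu=-\frac12\bfu\,dt+d\mathbf{W}$, started from
its standard Gaussian equilibrium. Then $\barut(t)=0$ and $\Rtwo(t)$ is the
identity. Let $\bfC$ also be the identity, and write
\[
n=\None,\qquad\kappa=(4\pi)^{-(\None+\Ntwo)/2}.
\]
The PDF $\bar p_t$ differs from $p_t$ only in that each observed variable has
variance $1+H$. The product of the PDFs of $\mathcal{N}(0,aI_n)$ and
$\mathcal{N}(0,bI_n)$ has integral $(2\pi(a+b))^{-n/2}$. As in the exact
calculations of \cite{MW}, it follows that
\begin{align*}
\text{Variance}&=\frac\kappa L\left[H^{-n/2}-(1+H)^{-n/2}\right],\\
\text{Bias}&=\kappa\left[1-2(1+H/2)^{-n/2}+(1+H)^{-n/2}\right]
=\frac{\kappa\,n(n+2)}{16}H^2+O(H^3).
\end{align*}
On the other hand, $\Lap p_t=(|\uone|^2-n)p_t$, so that
$J(\Lap p_t)=\kappa\,n(n+2)/4$. The ratio of the two sides of \eqref{eqn:bias}
therefore tends to one as $H\to0$. The same is true of the variance bound of
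Remark \ref{rem:sharp}, which here equals $\kappa H^{-n/2}/L$. Neither bound can
be reduced by a constant factor, whatever the dimensions.

\section{Discussion and Conclusions}\label{Sec:Conclusion}
The hybrid algorithm is an unbiased estimator of the PDF of a perturbed state,
in which the observed variables have diffused for an extra time $H$. Its
variance is limited by the height of one conditional PDF. Its bias is the
squared distance that the PDF travels in $L^2$ during this diffusion, and the
speed of travel is at most $\frac12\|\Lap p_t\|$. These two facts give the main
theorem of \cite{CMT}. They also show that the asymptotic error formula,
obtained there by sending $\delta$ to zero and neglecting the remainder, is a
true upper bound for every sample size and bandwidth.

The lower bound on $\Rtwo(t)$ and the ergodicity of \eqref{eqn:system}, which
\cite{CMT} uses to study long times, are separate statements about the dynamics
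and are not reproved here. Theorem \ref{thm:main} does not depend on them.

\end{document}
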